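\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\g}{\mathsf g}

\begin{document}

\title{A short proof of the representation theorem for\\ homogeneous Hilbertian operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Junge and Xu represented every infinite dimensional homogeneous quotient of a subspace of $C\oplus R$ in terms of weighted column and row spaces. Under a regularity assumption they also showed that the weights are determined by the two fundamental sequences of the space. We give a short proof of both assertions, based on the minimax theorem and the spectral theorem. All the matrix norms of the space are expressed through one concave function. The weights are distribution functions of its derivatives, and the fundamental sequences are its values along two half-lines. As a consequence, the fundamental sequences classify these spaces up to complete isomorphism without any regularity assumption.
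\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

As a Banach space there is only one separable infinite dimensional Hilbert space, but it carries many operator space structures. The basic ones are the column space $C$ and the row space $R$, spanned in $B(\ell_2)$ by the matrix units $(e_{k1})$ and $(e_{1k})$. Both are \emph{homogeneous}: an operator space $F$ is $h$-homogeneous if $\|T\|_{cb}\le h\|T\|$ for every bounded operator $T$ on $F$.

Let $QS(C\oplus R)$ be the class of subspaces of quotients (equivalently, quotients of subspaces) of $C\oplus R$. Up to complete isomorphism, these are the separable spaces that embed, together with their duals, into noncommutative $L_1$-spaces; see \cite{PS,HM,J,X}. We are concerned with the subclass $HQS(C\oplus R)$ of homogeneous spaces, which contains Pisier's space $OH$.

The model spaces are built from weights. Let $u_c,u_r$ be nonnegative measurable functions on a measure space $(\Omega,\nu)$ with
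\begin{equation}\label{wc}
0<\int_\Omega\min(u_c,u_r)\,d\nu<\infty .
\end{equation}
As in \cite{JX}, the set where one of them vanishes is discarded. Then $K_{u_c,u_r}$ is the space of constant functions in the sum
$$L_2^c(u_c;\ell_2)+L_2^r(u_r;\ell_2)$$
of a weighted column space and a weighted row space. For $\lambda,\gamma\ge0$, the space $\lambda C\cap\gamma R\cap K_{u_c,u_r}$ is $\ell_2$ with the matrix norms
$$\max\big(\lambda\|x\|_{M_n(C)},\ \gamma\|x\|_{M_n(R)},\ \|x\|_{M_n(K_{u_c,u_r})}\big).$$
A simultaneous rearrangement of the weights does not change $K_{u_c,u_r}$, so a uniqueness statement requires a normalization. We use that of \cite[(3.1)]{JX}, and call a pair $(w_c,w_r)$ of weights on $\R$, with Lebesgue measure, \emph{standard} if
\begin{equation}\label{std}
\left\{\begin{array}{l}
w_c \text{ is nondecreasing, left continuous, and equal to $1$ on }(0,\infty),\\[2pt]
w_r \text{ is nonincreasing, right continuous, and equal to $1$ on }(-\infty,0),\\[2pt]
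\int_{-\infty}^0w_c(y)\,dy=\int_0^\infty w_r(y)\,dy=1 .
\end{array}\right.
\end{equation}

The \emph{fundamental functions} (or sequences) of $F\in HQS(C\oplus R)$ are
$$\Phi_c(n)=\Big\|\sum_{k=1}^ne_{k1}\otimes e_k\Big\|^2_{M_n(F)},\qquad
\Phi_r(n)=\Big\|\sum_{k=1}^ne_{1k}\otimes e_k\Big\|^2_{M_n(F)},$$
where $(e_k)$ is an orthonormal basis of $F$. The space $F$ is \emph{regular} if there are $c,d>0$ and $0<\alpha\le\beta<1$ such that both $\Phi=\Phi_c$ and $\Phi=\Phi_r$ satisfy
\begin{equation}\label{reg}
c\Big(\frac nk\Big)^\alpha\le\frac{\Phi(n)}{\Phi(k)}\le d\Big(\frac nk\Big)^\beta,\qquad n\ge k\ge1 .
\end{equation}
We extend $\Phi$ piecewise linearly to $[1,\infty)$ and put $\Phi^{-1}(y)=\inf\{t\ge1:\Phi(t)\ge y\}$.

Our purpose is to give a short proof of the main theorem of Junge and Xu \cite[Theorem~0.1]{JX}. We state it in the precise form that they give to it in their Sections 2 and 3, with an explicit constant added.

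\begin{thm}[Junge--Xu]\label{main}
Let $F\in HQS(C\oplus R)$ be infinite dimensional and $h$-homogeneous.
\begin{enumerate}[\rm(i)]
\item There are $\lambda,\gamma\in[0,1]$ and a standard pair $(w_c,w_r)$ such that $F$ is completely isomorphic to $\lambda C\cap\gamma R\cap K_{w_c,w_r}$. The completely bounded distance is at most $256h^2$.
\item If $F$ is regular, then in every representation of this form $\lambda=\gamma=0$ and
$$w_c(-y)\sim\frac1{\Phi_c^{-1}(y)},\qquad w_r(y)\sim\frac1{\Phi_r^{-1}(y)},\qquad y>0 .$$
In particular, $\Phi_c$ and $\Phi_r$ determine the weights up to equivalence.
\end{enumerate}
\end{thm}

The argument also shows that regularity is not needed to recover the space itself. Call a positive sequence $\g$ \emph{quasi-concave} if there is $d\ge1$ such that $\g(k)\le d\,\g(n)$ and $\g(n)/n\le d\,\g(k)/k$ whenever $k\le n$. The next result was obtained for regular spaces in \cite[Theorem~3.8]{JX}.

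\begin{thm}\label{class}
Two infinite dimensional spaces in $HQS(C\oplus R)$ are completely isomorphic if and only if their column fundamental functions are equivalent and their row fundamental functions are equivalent. The pairs $(\Phi_c,\Phi_r)$ that occur are, up to equivalence, exactly the pairs of quasi-concave sequences.
\end{thm}

The only earlier proof of Theorem~\ref{main} known to us is that of \cite{JX}. It uses Xu's decomposition of subspaces of $C\oplus R$ into graphs of closed operators \cite{X}, a perturbation to disjointly supported vectors, and an ultrapower, to which the decomposition is applied a second time. The weights are then discretized and rearranged, and their uniqueness is obtained through Orlicz spaces.

We replace these steps by the following observation. By minimax, the matrix norms of a quotient of $C\oplus R$ are determined by a family $Q_{s,t}$ of quadratic forms, and matrices of a given size involve essentially finitely many of them. Finitely many such forms are almost proportional on a suitable infinite dimensional subspace. Homogeneity allows us to move any matrix into that subspace. So only the factor of proportionality $\kappa(s,t)$ matters, and the rest is calculus for this concave function.

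Several ingredients have predecessors. The form $Q_{s,t}$ is a version of the quadratic $K$-functional of interpolation theory. Our formula for the matrix norms is of the same type as Pisier's formula for $(C,R)_\theta$ (\cite[Theorem~8.4]{P96}; see also \cite{P04}) and his description of the $K$-functional of $(M_n(R),M_n(C))$ in \cite{P11}. The reduction to Hilbertian norms by left and right multiplication with positive matrices is also used in \cite[Section~3]{X}. The idea of exploiting homogeneity by passing to a well-behaved part of $F$ is already in \cite{JX}. Finally, the representation of concave functions by integrals of minima is classical \cite[Section~5.4]{BL}. We do not revisit the applications in \cite{JX}, nor the variant proved there for couples other than $(C,R)$.

Section~\ref{s1} fixes the notation. Section~\ref{s2} contains the formula for the matrix norms and the proof of Theorem~\ref{main}(i). Theorems~\ref{class} and~\ref{main}(ii) are proved in Section~\ref{s3}, and Section~\ref{s4} gives examples. We write $A\sim_cB$ for $c^{-1}B\le A\le cB$, and $A\sim B$ if this holds for some $c$ independent of the variables. Subspaces are always closed.

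\section{Preliminaries}\label{s1}

We use only the basic definitions of operator space theory \cite{P03}. Direct sums are taken in the $\ell_\infty$ sense; the other usual choices affect only universal constants.

Let $H$ be a Hilbert space with orthonormal basis $(e_k)$, and let $H^c$ and $H^r$ be the associated column and row spaces. For $a=\sum_ka_k\otimes e_k\in M_n(H)$ write $a^*a=\sum_ka_k^*a_k$ and $aa^*=\sum_ka_ka_k^*$. Then
$$\|a\|_{M_n(H^c)}^2=\|a^*a\|,\qquad \|a\|_{M_n(H^r)}^2=\|aa^*\| .$$
Consider a quotient $G=(H_0^c\oplus H_1^r)/S$ with quotient map $q$. A \emph{lifting} of $x\in M_n(G)$ is a pair $(a,b)\in M_n(H_0)\times M_n(H_1)$ with $q(a_{ij},b_{ij})=x_{ij}$ for all $i,j$. By definition,
\begin{equation}\label{quot}
\|x\|^2_{M_n(G)}=\inf\big\{\max(\|a^*a\|,\|bb^*\|):(a,b)\text{ is a lifting of }x\big\}.
\end{equation}
The sum $L_2^c(u_c;\ell_2)+L_2^r(u_r;\ell_2)$ is such a quotient, with $q(a,b)=a+b$.

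For $s,t>0$ and $v\in G$ put
$$Q_{s,t}(v)=\inf\big\{s\|a\|^2+t\|b\|^2:\ q(a,b)=v\big\},\qquad |v|=Q_{1,1}(v)^{1/2}.$$
A quotient of a Hilbertian norm is Hilbertian, so each $Q_{s,t}$ is the square of a Hilbertian norm. Clearly
\begin{equation}\label{equiv}
\|v\|\le|v|\le\sqrt2\,\|v\|,\qquad \min(s,t)\,|v|^2\le Q_{s,t}(v)\le\max(s,t)\,|v|^2 .
\end{equation}
Subspaces of $G$ will be regarded as Hilbert spaces by means of $|\cdot|$.

Suppose that $F\subset G$ is homogeneous. Two bases of $F$ that are orthonormal for equivalent inner products differ by an invertible operator, which is then a complete isomorphism. Hence, up to equivalence, the fundamental functions do not depend on the basis or on the inner product, and they are invariant under complete isomorphism.

We need the minimax theorem in the following form \cite{F}. \emph{Let $X$ be a nonempty convex set and $Y$ a nonempty compact convex subset of a finite dimensional space. If $f:X\times Y\to\R$ is convex in the first variable, and continuous and concave in the second, then $\inf_X\max_Yf=\max_Y\inf_Xf$.}

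\section{Representation of homogeneous spaces by concave functions}\label{s2}

A \emph{profile} is a concave function $\kappa:(0,\infty)^2\to(0,\infty)$ such that $\kappa(rs,rt)=r\kappa(s,t)$ for all $r>0$. It is \emph{normalized} if $\kappa(1,1)=1$. A profile is superadditive and nondecreasing in each variable. In particular, $\kappa(s,t)\ge\kappa(1,1)\min(s,t)$.

Let $\Delta_n$ be the set of probability vectors in $\R^n$ whose coordinates are all at least $1/(2n)$. For a matrix $x\in M_n(H)$ over a Hilbert space $(H,|\cdot|)$, define
\begin{equation}\label{N}
N_\kappa(x)=\sup\sum_{i,j=1}^n\kappa(s_j,t_i)\,\big|(UxV)_{ij}\big|^2,
\end{equation}
the supremum being over all unitaries $U,V\in M_n$ and all $(s_j),(t_i)\in\Delta_n$. This quantity increases with $\kappa$, and it is unchanged when an isometry of $H$ is applied to the entries of $x$. The following formula is the source of all our results.

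\begin{thm}\label{formula}
Let $F\subset(C\oplus R)/S$ be infinite dimensional and $h$-homogeneous. Then there is a normalized profile $\kappa$ such that
$$\|x\|^2_{M_n(F)}\sim_{16h^2}N_\kappa(x),\qquad n\ge1,\ x\in M_n(F).$$
\end{thm}

The proof rests on two lemmas, neither of which involves homogeneity. In both, $G=(H_0^c\oplus H_1^r)/S$ is as in Section~\ref{s1}.

\begin{lem}\label{minimax}
For $x\in M_n(G)$, with the supremum taken as in \eqref{N},
$$\|x\|^2_{M_n(G)}\sim_2\ \sup\sum_{i,j=1}^nQ_{s_j,t_i}\big((UxV)_{ij}\big).$$
\end{lem}

\begin{proof}
For a lifting $(a,b)$ of $x$ and positive matrices $\sigma,\rho\in M_n$ of trace one, let
$$f(a,b;\sigma,\rho)=\Tr(\sigma\,a^*a)+\Tr(\rho\,bb^*).$$
This function is convex in $(a,b)$ and affine in $(\sigma,\rho)$, and its maximum over $(\sigma,\rho)$ is $\|a^*a\|+\|bb^*\|$. By \eqref{quot} and the minimax theorem,
$$\|x\|^2\le\max_{\sigma,\rho}\,\inf_{a,b}f\le2\|x\|^2 .$$
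Replacing $\sigma$ and $\rho$ by their averages with $I/n$ decreases $f$ by a factor of at most $2$. So we lose at most a factor $2$ by considering only $\sigma,\rho\ge I/(2n)$, that is,
$$\sigma=V\diag(s_j)V^*,\qquad\rho=U^*\diag(t_i)U,$$
with $U,V$ unitary and $(s_j),(t_i)\in\Delta_n$. For these matrices
$$f(a,b;\sigma,\rho)=\sum_{i,j}\Big(s_j\big\|(UaV)_{ij}\big\|^2+t_i\big\|(UbV)_{ij}\big\|^2\Big).$$
The pair $(UaV,UbV)$ is an arbitrary lifting of $UxV$, and each entry can be lifted independently of the others. Hence $\inf_{a,b}f=\sum_{i,j}Q_{s_j,t_i}((UxV)_{ij})$.
\end{proof}

\begin{lem}\label{stable}
Let $F\subset G$ be infinite dimensional. There are a normalized profile $\kappa$ and infinite dimensional subspaces $F_n\subset F$, $n\ge1$, such that
$$Q_{s,t}(v)\sim_4\kappa(s,t)\,|v|^2\qquad\text{for } v\in F_n\text{ and } 2^{-n}\le t/s\le2^n .$$
\end{lem}

\begin{proof}
On any infinite dimensional subspace of $F$, a given $Q_{s,t}$ is the quadratic form of a positive invertible operator, by \eqref{equiv}. Finitely many intervals $[2^k,2^{k+1})$ cover the spectrum of this operator, so one of them has an infinite dimensional spectral subspace. On the unit sphere of that subspace, $Q_{s,t}$ varies by a factor of at most $2$.

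Apply this successively to $Q_{1,2^j}$ for $j=0,1,-1,2,-2,\dots$. We obtain infinite dimensional subspaces $F\supset F_1\supset F_2\supset\cdots$ such that, for $|j|\le n$, the form $Q_{1,2^j}$ varies by a factor of at most $2$ on the unit sphere $\Sigma_n$ of $F_n$. If $2^j\le t/s\le2^{j+1}$, then $sQ_{1,2^j}\le Q_{s,t}\le2sQ_{1,2^j}$. Therefore
$$\sup_{\Sigma_n}Q_{s,t}\le4\inf_{\Sigma_n}Q_{s,t}\qquad\text{for }2^{-n}\le t/s\le2^n .$$
The function $(s,t)\mapsto\inf_{\Sigma_n}Q_{s,t}$ is an infimum of linear functions, and by \eqref{equiv} it is a normalized profile bounded by $\max(s,t)$. These profiles increase with $n$, and we let $\kappa$ be their limit. Since the spheres are nested, $\kappa(s,t)$ lies between the infimum and the supremum of $Q_{s,t}$ on every $\Sigma_n$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Take $\kappa$ and $F_n$ from Lemma~\ref{stable}, and let $x\in M_n(F)$. Choose an isometry $J$ of the separable Hilbert space $(F,|\cdot|)$ with range in $F_n$. By \eqref{equiv} and homogeneity, $J$ and its left inverse $J^*$ have cb-norm at most $\sqrt2\,h$. Thus $\|x\|^2\sim_{2h^2}\|Jx\|^2$, where $J$ acts on the entries.

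All entries of $U(Jx)V$ belong to $F_n$. For $(s_j),(t_i)\in\Delta_n$, the ratios $t_i/s_j$ lie in $[1/(2n),2n]\subset[2^{-n},2^n]$. So the two lemmas give $\|Jx\|^2\sim_8N_\kappa(Jx)=N_\kappa(x)$.
\end{proof}

It remains to find a model space with a prescribed profile. We first compute the profiles of the models.

\begin{lem}\label{model}
Let $u_c,u_r$ satisfy \eqref{wc}, let $E=\lambda C\cap\gamma R\cap K_{u_c,u_r}$, and put
$$m(s,t)=\int_\Omega\min(su_c,tu_r)\,d\nu,\qquad\kappa_E(s,t)=\lambda^2s+\gamma^2t+m(s,t).$$
Then $\|x\|^2_{M_n(E)}\sim_8N_{\kappa_E}(x)$ for all $x\in M_n(\ell_2)$.
\end{lem}

\begin{proof}
View $v\in\ell_2$ as a constant function. If $v=a+b$ almost everywhere, then
$$su_c\|a\|_2^2+tu_r\|b\|_2^2\ge\tfrac12\min(su_c,tu_r)\,\|v\|_2^2 .$$
For $a=1_{\{su_c\le tu_r\}}v$ and $b=v-a$, the left side equals $\min(su_c,tu_r)\|v\|_2^2$. Integrating, we get $Q_{s,t}(v)\sim_2m(s,t)\|v\|_2^2$. By Lemma~\ref{minimax}, $\|x\|^2_{M_n(K_{u_c,u_r})}\sim_4N_m(x)$.

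The same lemma, applied to $G=C$ and $G=R$, gives $\|x\|^2_{M_n(C)}\sim_2N_s(x)$ and $\|x\|^2_{M_n(R)}\sim_2N_t(x)$, where $s$ and $t$ denote the coordinate functions. Finally, $N_{\kappa_E}$ lies between the maximum and the sum of $\lambda^2N_s$, $\gamma^2N_t$ and $N_m$.
\end{proof}

\begin{lem}\label{weights}
Let $\kappa$ be a normalized profile, and define $\lambda,\gamma\in[0,1]$ by $\lambda^2=\kappa(1,0+)$ and $\gamma^2=\kappa(0+,1)$. There is a standard pair $(w_c,w_r)$ such that $E=\lambda C\cap\gamma R\cap K_{w_c,w_r}$ satisfies $\kappa\le\kappa_E\le4\kappa$.
\end{lem}

\begin{proof}
The function $\varphi(s)=\kappa(s,1)-\gamma^2(1-s)$ is concave and nondecreasing on $(0,1]$, with $\varphi(0+)=0$ and $\varphi(1)=1$. For $y\ge0$, let $w_r(y)$ be the length of the interval $\{r\in(0,1):\varphi'(r)>y\}$, where $\varphi'$ is the right derivative. Then $w_r\le1$, and $w_r$ is nonincreasing and right continuous. The interval, if nonempty, has left endpoint $0$, so Fubini's theorem gives
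$$\int_0^\infty\min(s,w_r(y))\,dy=\int_0^s\varphi'(r)\,dr=\varphi(s),\qquad0<s\le1 .$$
In particular, $\int_0^\infty w_r=1$. Define $w_c(-y)$ for $y\ge0$ in the same way from the function $\kappa(1,t)-\lambda^2(1-t)$, and extend both weights by $1$. The resulting pair is standard.

For $s\le1$, the negative half-line contributes $s$ to $m(s,1)$, and the positive half-line contributes $\varphi(s)$. Hence $\kappa_E(s,1)=\kappa(s,1)+(1+\lambda^2+\gamma^2)s$. By scaling and symmetry,
$$\kappa_E(s,t)=\kappa(s,t)+(1+\lambda^2+\gamma^2)\min(s,t),\qquad s,t>0 .$$
Since $\min(s,t)\le\kappa(s,t)$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $\kappa$ be given by Theorem~\ref{formula} and $E$ by Lemma~\ref{weights}. Identify $(F,|\cdot|)$ with $\ell_2$. By Lemma~\ref{model},
\begin{align*}
\|x\|_{M_n(E)}^2&\le8N_{\kappa_E}(x)\le32N_\kappa(x)\le512h^2\|x\|^2_{M_n(F)},\\
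\|x\|_{M_n(F)}^2&\le16h^2N_\kappa(x)\le16h^2N_{\kappa_E}(x)\le128h^2\|x\|^2_{M_n(E)} .
\end{align*}
Thus $d_{cb}(E,F)\le256h^2$.
\end{proof}

\begin{rk}\label{change}
By Lemma~\ref{model}, $K_{u_c,u_r}$ depends on the weights only through the equivalence class of $m$. This has two consequences.

(a) Every pair of weights can be replaced by a standard one. Indeed, $m(1,0+)=m(0+,1)=0$ by dominated convergence, so Lemma~\ref{weights} applies to $m/m(1,1)$ with $\lambda=\gamma=0$.

(b) The weights in Theorem~\ref{main}(i) can be replaced by strictly positive sequences, as in \cite[Theorem~2.3]{JX}. For $j\in\mathbb Z$, let $a_j$ be the integral of $w_c$ over $\{2^j\le w_r/w_c<2^{j+1}\}$. Take the nonzero pairs $(a_j,2^ja_j)$, together with the pairs $(2^{-k},2^{-k})$ for $k\ge1$. This changes $m$ by a factor of at most $2$.
\end{rk}

\section{Homogeneous spaces and their fundamental functions}\label{s3}

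We now show that the profile and the pair of fundamental functions carry the same information.

\begin{lem}\label{fund}
Let $\kappa$ be a profile and let $e_1,\dots,e_n$ be orthonormal. Then
$$N_\kappa\Big(\sum_{k=1}^ne_{k1}\otimes e_k\Big)\sim_2\kappa(n,1),\qquad
N_\kappa\Big(\sum_{k=1}^ne_{1k}\otimes e_k\Big)\sim_2\kappa(1,n).$$
Consequently, $\Phi_c(n)\sim\kappa(n,1)$ and $\Phi_r(n)\sim\kappa(1,n)$ for $F$ and $\kappa$ as in Theorem~\ref{formula}. The same holds for $E$ and $\kappa_E$ as in Lemma~\ref{model}.
\end{lem}

\begin{proof}
For $x=\sum_ke_{k1}\otimes e_k$ we have $(UxV)_{ij}=V_{1j}\sum_kU_{ik}e_k$, a vector of norm $|V_{1j}|$. By monotonicity and superadditivity, the sum in \eqref{N} is
$$\sum_j|V_{1j}|^2\sum_i\kappa(s_j,t_i)\le\sum_i\kappa(1,t_i)\le\kappa(n,1).$$
If $V=I$, $s_1\ge1/2$ and all $t_i=1/n$, it is at least $n\kappa(1/2,1/n)\ge\kappa(n,1)/2$. The row case is symmetric.
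\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
We saw in Section~\ref{s1} that completely isomorphic spaces have equivalent fundamental functions. For the converse, let $s\ge t$ and $n=\lfloor s/t\rfloor$. Any profile satisfies
$$t\,\kappa(n,1)\le\kappa(s,t)\le2t\,\kappa(n,1),$$
and there is a symmetric estimate for $s\le t$. By Lemma~\ref{fund}, spaces with equivalent fundamental functions therefore have equivalent profiles. By Theorem~\ref{formula}, any unitary between them is a complete isomorphism.

The sequences $\kappa(n,1)$ and $\kappa(1,n)$ are quasi-concave, hence so are $\Phi_c$ and $\Phi_r$. Conversely, let $\g_c,\g_r$ be quasi-concave with constant $d$. We may assume that $\g_c(1)=\g_r(1)=1$. Put
$$\kappa(s,t)=\inf_{n\ge1}\ \min\Big\{\g_c(n)\Big(\frac sn+t\Big),\ \g_r(n)\Big(s+\frac tn\Big)\Big\}.$$
For all $k,n\in\N$ we have $\g_c(n)(k/n+1)\ge\g_c(k)/d$ and $k\,\g_r(n)\ge k/d\ge\g_c(k)/d^2$. Thus $d^{-2}\g_c(k)\le\kappa(k,1)\le2\g_c(k)$, and likewise $\kappa(1,k)\sim\g_r(k)$. So $\kappa$ is a profile, and Lemma~\ref{weights}, applied to $\kappa/\kappa(1,1)$, gives a model space $E$ with $\kappa_E\sim\kappa$.

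This space is a subspace of a quotient of $(C\oplus R)\oplus(C\oplus R)$, which is completely isomorphic to $C\oplus R$. It is homogeneous by Lemma~\ref{model}, because $N_{\kappa_E}(Tx)\le\|T\|^2N_{\kappa_E}(x)$. By Lemma~\ref{fund}, its fundamental functions are equivalent to $\g_c$ and $\g_r$.
\end{proof}

Regularity enters only at the last step, where the weights are recovered from their integrals.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Suppose that $F$ is completely isomorphic to $E=\lambda C\cap\gamma R\cap K_{w_c,w_r}$. By Lemma~\ref{fund},
$$\Phi_c(n)\sim\kappa_E(n,1)\ge\lambda^2n,\qquad\Phi_r(n)\sim\kappa_E(1,n)\ge\gamma^2n .$$
Both fundamental functions are $O(n^\beta)$ with $\beta<1$, so $\lambda=\gamma=0$. This part holds for any pair of weights, standard or not.

By symmetry it suffices to treat $w=w_r$. The function $\Phi=\Phi_r$ is continuous and nondecreasing, and \eqref{reg} extends to real arguments with different constants $c,d$. For $t\ge1$ set
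$$g(t)=\int_0^\infty\min(1,tw(y))\,dy,\qquad D(t)=\big|\{y>0:w(y)\ge1/t\}\big| .$$
By \eqref{std}, $\kappa_E(1,t)=1+g(t)$ and $g(t)\ge1$. Hence $g\sim\Phi$ on $[1,\infty)$. For $M>1$, splitting the integral according to whether $w\ge1/(Mt)$ or not, we get
$$D(t)\le g(t)\le D(Mt)+\frac{g(Mt)}M .$$
By the upper bound in \eqref{reg}, we can fix $M$ such that $g(Mt)/M\le g(t)/2$ for all $t\ge1$. So there is a constant $A$ with
$$D(t)\le A\,\Phi(t),\qquad\Phi(t)\le A\,D(Mt),\qquad t\ge1 .$$
By the lower bound in \eqref{reg}, we can fix $L\ge1$ such that $\Phi(Lt)>A\,\Phi(t)$ for all $t\ge1$. Then $\Phi(t)<D(MLt)$ for $t\ge1$, and $D(t/L)<\Phi(t)$ for $t\ge L$. Since $w$ is nonincreasing and bounded by $1$, it follows that
$$\frac1{MLt}\le w(\Phi(t))\le\frac Lt,\qquad t\ge1 .$$
For $y\ge\Phi(1)$, take $t=\Phi^{-1}(y)$, so that $\Phi(t)=y$. For $0<y<\Phi(1)$, we have $\Phi^{-1}(y)=1$ and $1/(ML)\le w(y)\le1$. In both cases $w(y)\sim1/\Phi^{-1}(y)$.
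\end{proof}

The constants in (ii) depend only on $h$, on the constants in \eqref{reg}, and on $d_{cb}(E,F)$. For the representation constructed in (i), they thus depend only on the first two.

\section{Examples}\label{s4}

\begin{ex}
For $1<p<\infty$, the column subspace $C_p$ of the Schatten class $S_p$ belongs to $HQS(C\oplus R)$ \cite{X}. Its fundamental functions are $n^{1/p'}$ and $n^{1/p}$, where $1/p+1/p'=1$ \cite[Proposition~6.1]{JX}. So its profile is equivalent to $s^{1/p'}t^{1/p}$, and Theorem~\ref{formula} becomes an isomorphic version of Pisier's formula for $(C,R)_{1/p}$. The standard weights satisfy $w_c(-y)\sim y^{-p'}$ and $w_r(y)\sim y^{-p}$ for $y\ge1$.
\end{ex}

\begin{ex}
Without regularity, the space does not determine its standard weights up to equivalence. Fix $w_c$, and let $w_r(y)$ be either $e^{-y}$ or $\min(1,e^{1-2y})$ for $y\ge0$. For $t\ge1$, the function $g(t)$ above equals $1+\log t$ in the first case and $1+\frac12\log t$ in the second. The two profiles are therefore equivalent and the spaces are completely isomorphic, although the weights are not equivalent.
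\end{ex}

\begin{ex}
The space $C\cap OH$ has fundamental functions $n$ and $\sqrt n$, whereas those of $C$, $R$ and $C\cap R$ are $(n,1)$, $(1,n)$ and $(n,n)$. For $K_{u_c,u_r}$, dominated convergence gives $\Phi_c(n)\sim m(n,1)=o(n)$. So $C\cap OH$ is completely isomorphic to none of these spaces, and the intersection in Theorem~\ref{main}(i) cannot always be reduced to them. Accordingly, the spaces $C\cap K_{u_c,u_r}$ and $R\cap K_{u_c,u_r}$ should be added to the list in \cite[Corollary~2.7]{JX}.
\end{ex}

\end{document}
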